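\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}{\medbreak\noindent{\it Proof.}\rm}{\hfill$\square$\rm\medbreak}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Cn}{{\mathbb C}^n}
\newcommand{\B}{{\mathbb B}}
\newcommand{\Bn}{{\mathbb B}^n}
\newcommand{\A}{{\mathbb A}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\PSH}{{\operatorname{PSH}}}
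\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\begin{center}
{\Large\bf Residual plurisubharmonic functions:\\[2mm]
idempotency and geodesic connectivity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $D\subset\Cn$, $n\ge2$, be a B-regular domain and $K\subset\partial D$ a compact set. We prove that the residual function $g_\phi$ satisfies $g_{g_\phi}=g_\phi$ for every negative plurisubharmonic function $\phi$ with boundary singularities in $K$ if and only if $K$ is b-pluripolar. In particular, the idempotency conjecture is false in every such domain. The rooftop equality conjecture and the conjectured criterion for geodesic connectivity are false as well, even for pluriharmonic functions in the ball with one boundary pole. We prove corrected forms of both, with no restriction on the singularities inside the domain.

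\medskip\noindent
{\sl Mathematics Subject Classification}: 32U05, 32U15, 32U35, 32W20
\end{abstract}

\section{Introduction}

Let $\PSH^-(D)$ be the cone of nonpositive plurisubharmonic ({\it psh}) functions, not identically $-\infty$, in a bounded hyperconvex domain $D\subset\Cn$. We write $u\preceq\phi$ if $u\le\phi+C$ in $D$ for some constant $C$. In \cite{R22}, Rashkovskii attached to each $\phi\in\PSH^-(D)$ its {\it Green-Poisson residual function}
$$ g_\phi=g_{\phi,D}={\sup}^*\{u\in\PSH^-(D):\: u\preceq\phi\},$$
where the star means upper semicontinuous regularization. This construction includes the pluricomplex Green functions and the pluricomplex Poisson kernels.

The residual function was meant to decide when two psh functions can be joined by a psh geodesic. Let $P(\phi,\psi)$ be the {\it rooftop envelope}, the largest psh minorant of $\min\{\phi,\psi\}$, and let
$$P[\phi](\psi)={\lim_{C\to\infty}}^*\,P(\phi+C,\psi)$$
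be the {\it asymptotic rooftop} of Ross and Witt Nystr\"om \cite{RWN}. By a criterion of Darvas \cite{Da}, carried over to domains in \cite{R22}, $u_0$ and $u_1$ are connected by a geodesic exactly when $P[u_1](u_0)=u_0$ and $P[u_0](u_1)=u_1$. The following three statements were proposed in \cite{R22} for arbitrary functions in $\PSH^-(D)$, and appear as conjectures in \cite{R23}, \cite{ACLR}: the {\it idempotency}
\beq\label{idem} g_{g_\phi}=g_\phi,\eeq
the {\it rooftop equality}
\beq\label{RE} P[\phi](\psi)=P(\psi,g_\phi),\eeq
and the {\it connectivity criterion}
\beq\label{GC} u_0 \mbox{ and } u_1 \mbox{ are connected by a geodesic}\quad\Longleftrightarrow\quad g_{u_0}=g_{u_1}.\eeq

Denote by $L(\phi)\subset D$ and $BL(\phi)\subset\partial D$ the sets of points near which $\phi$ is unbounded. The basic result of \cite{R22}, Theorem~3.6 there, gives (\ref{idem}) in B-regular domains when both sets are pluripolar. All three statements were then proved for the Cegrell class $\F$ in \cite{R23}, and for the class $\N$ by \AA hag, Czy\.z, Lu and Rashkovskii \cite{ACLR}. The latter paper also obtains (\ref{RE}) for functions with nonzero boundary values, assuming it for the boundary values themselves. On compact K\"ahler manifolds, the theory for potentials of positive mass is due to Darvas, Di Nezza and Lu \cite{DNL}, and Pang, Sun, Wang and Zhou \cite{PSWZ} have recently proved idempotency without the mass assumption.

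There are also recent negative results in the ball. Do and Nguyen \cite{DN} answered the questions of \cite[\S9.V]{R22} on envelopes of differences, which closes one suggested route to (\ref{RE}). Nguyen \cite{Ng} answered a question of Cegrell on boundary values. These papers do not decide (\ref{idem})--(\ref{GC}).

We show that each of the three statements is false for $n\ge2$, and we find what holds in their place. A set $K\subset\partial D$ is called {\it b-pluripolar} \cite{DW} if some $\Psi\in\PSH^-(D)$ tends to $-\infty$ at every point of $K$. Pluripolar subsets of $\partial D$ have this property, while $\partial D$ itself does not. Our results are as follows.

\medskip
(i) In a B-regular domain of dimension $n\ge2$, idempotency holds for all $\phi$ with $BL(\phi)$ in a given compact set $K\subset\partial D$ {\sl if and only if} $K$ is b-pluripolar (Theorem~\ref{sharp}). Thus the condition on $L(\phi)$ in \cite[Thm.~3.6]{R22} can be dropped, and the condition on $BL(\phi)$ is replaced by the optimal one. If $K$ is not b-pluripolar, then $g_\phi$ can be bounded and nonzero. In $\B^2$ this happens even for a pluriharmonic $\phi$ (Example~\ref{exph}).

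(ii) The positive results hold in a class $\cR(D)$, defined in any bounded hyperconvex domain, which contains $\N(D)$. If $D$ is B-regular, it also contains all $\phi$ with b-pluripolar $BL(\phi)$ and all $\phi$ that are psh near $\overline D$ (Proposition~\ref{propR}).

(iii) For $\phi\in\cR(D)$ and {\sl arbitrary} $\psi\in\PSH^-(D)$, we prove the formula
\beq\label{newRE} P[\phi](\psi)=P\left(\psi,g_{P(\phi,\psi)}\right)\eeq
(Theorem~\ref{main}). Idempotency is its special case of constant $\psi$.

(iv) Functions $u_0,u_1\in\cR(D)$ are connected by a geodesic if and only if
$$g_{u_0}=g_{u_1}=g_{P(u_0,u_1)}$$
(Theorem~\ref{conn}). So (\ref{GC}) is true in $\cR(D)$ whenever $u_0\preceq u_1$.

(v) The term $g_{P(u_0,u_1)}$ cannot be omitted. The pluriharmonic functions
$$\phi_a(z)=\Ree\frac{z_1^2+az_2^2-1}{(1-z_1)^2},\qquad |a|\le1,$$
in the unit ball all have the same residual function, but no two of them are connected (Theorem~\ref{ball}). Hence (\ref{RE}) and (\ref{GC}) fail already when $L(\phi)$ is empty and $BL(\phi)$ is one point. Moreover, connectivity is not transitive, so it cannot be described by the equality of any invariant.

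\medskip
The proof of (\ref{newRE}) compares no Monge-Amp\`ere masses. It first treats a truncation of $\psi$ by gluing along a level band of $\phi$, and then removes the truncation by averaging. The counterexamples in (i) use a fact with no analog in one variable: a boundary set of positive capacity has, in any of its neighbourhoods, infinitely many disjoint sets of nearly as large a capacity.

Section~2 contains the gluing and averaging lemmas, and Section~3 introduces $\cR(D)$. Formula (\ref{newRE}) is proved in Section~4. Section~5 constructs non-idempotent residual functions, and Section~6 deals with geodesics. Section~7 states what remains open.

\section{Rooftop envelopes}

Throughout, $D$ is a bounded hyperconvex domain in $\Cn$. An inequality between psh functions that holds almost everywhere (a.e.) holds everywhere; we use this without mention. The abbreviation q.e. means outside a pluripolar set. We fix a ball $B\Subset D$ and let $\|u\|$ be the mean value of $|u|$ over $B$. The sets $\{u\in\PSH^-(D):\|u\|\le c\}$ are compact in $L^1_{loc}(D)$. The ball is arbitrary, so an inequality that does not involve $B$ need only be proved a.e. in $B$.

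The function $P[\phi](\psi)$ is the regularized upper envelope of the psh functions $u\le\psi$ with $u\preceq\phi$. For $C\ge0$ we put
$$\phi^C=P(\phi+C,0).$$
Then $\phi\le\phi^C\le\phi+C$, and $\phi^C$ increases q.e. to $g_\phi=P[\phi](0)$. The map $\phi\mapsto g_\phi$ is positively homogeneous, superadditive, and monotone with respect to $\preceq$, and $g_\phi$ is maximal if $\phi$ is locally bounded \cite[Props.~3.3, 3.4]{R22}. Recall that a psh function $b$ is {\it maximal} if every psh function that is $\le b$ outside a compact subset of $D$ is $\le b$ in $D$.

The first lemma is a standard form of convergence in capacity.

\begin{lemma}\label{cap}
Let $X\subset\overline D$ be compact, and let $u_j$ be a monotone sequence of psh functions in a neighbourhood of $X$, converging q.e. to a psh function $u$. For every $\epsilon>0$ there are $h_j\in\PSH^-(D)$ such that $\|h_j\|\to0$ and $h_j=-1$ a.e. on $D\cap X\cap\{|u_j-u|>\epsilon\}$.
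\end{lemma}

\begin{proof}
Take a ball $B'\Supset D$. The capacities of the sets $E_j=X\cap\{|u_j-u|>\epsilon\}$ in $B'$ tend to $0$. The regularized relative extremal function $h_j$ of $E_j$ in $B'$ equals $-1$ q.e. on $E_j$, vanishes on $\partial B'$, and its Monge-Amp\`ere mass is the capacity of $E_j$; see \cite{BT}, \cite[Ch.~4]{GZ}. It remains to apply the inequality $\int_{B'}|h_j|^n\,dV\le C\int_{B'}(dd^ch_j)^n$ from \cite{Bl}.
\end{proof}

We will glue psh functions along a level band of a possibly discontinuous psh function. The next lemma is an instance of the locality of subharmonicity in the fine topology \cite{Fu}; we give a direct proof.

\begin{lemma}\label{glue}
Let $\phi,a,b\in\PSH(D)$ and $s_1<s_2$. If $a=b$ a.e. on the set $S=\{s_1\le\phi\le s_2\}$, then the function $u$ equal to $a$ on $\{\phi>s_1\}$ and to $b$ elsewhere coincides a.e. with a psh function.
\end{lemma}

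\begin{proof}
Replacing $a,b$ by $\max\{a,-j\},\max\{b,-j\}$ and letting $j\to\infty$, we may assume that they are locally bounded. Then they belong to $W^{1,2}_{loc}$, and so does
$$\theta=1+\frac{\max\{\phi,s_1\}-\max\{\phi,s_2\}}{s_2-s_1}.$$
We have $0\le\theta\le1$ and $u=\theta a+(1-\theta)b$ a.e. The gradient of a Sobolev function vanishes a.e. on each of its level sets. Hence $\nabla\theta=0$ a.e. outside $S$, while $a-b$ and $\nabla(a-b)$ vanish a.e. on $S$. It follows that $\nabla u=\theta\nabla a+(1-\theta)\nabla b$ and that, for any test function $\xi\ge0$,
$$\int\nabla u\cdot\nabla\xi=\int\nabla a\cdot\nabla(\theta\xi)+\int\nabla b\cdot\nabla((1-\theta)\xi)\le0.$$
The inequality holds because $\theta\xi$ and $(1-\theta)\xi$ are nonnegative $W^{1,2}$ functions with compact support. So $\Delta u\ge0$. The same is true after any complex linear change of coordinates, which means $dd^cu\ge0$.
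\end{proof}

The third lemma lets us interchange an increasing and a decreasing limit.

\begin{lemma}\label{aver}
Let $\chi,\psi\in\PSH^-(D)$, $\chi\le\psi$, and $\psi_N=\max\{\psi,-N\}$. Then $P[\chi](\psi_N)$ decreases to $P[\chi](\psi)$ as $N\to\infty$.
\end{lemma}

\begin{proof}
The limit $Q$ is psh and $P[\chi](\psi)\le Q\le0$, so it suffices to prove $\|P[\chi](\psi)\|\le\|Q\|$. Fix an integer $m\ge2$ and put $N_1=1$. For $i=1,\ldots,m$ in turn, choose $C_i\ge N_i$ so large that
$$u_i=P(\chi+C_i,\psi_{N_i})\quad\mbox{satisfies}\quad \|u_i\|\le\|Q\|+\frac1m,$$
and set $N_{i+1}=mC_i$. This is possible since $\|P[\chi](\psi_{N_i})\|\le\|Q\|$.

Consider a point where $t=-\psi$ is finite. If $t\le N_i$, then $u_i\le\psi$ there. If $t\ge N_{i+1}$, then $u_i\le\psi+C_i\le(1-\frac1m)\psi$. At most one index satisfies $N_i<t<N_{i+1}$, and for it we use $u_i\le0$. Thus
$$\frac1m\sum_{i=1}^m u_i\le\left(1-\frac1m\right)^2\psi\le\left(1-\frac2m\right)\psi.$$
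The function $u=\frac1m\sum_i u_i+\frac2m\psi$ therefore satisfies $u\le\psi$ and $u\preceq\chi$. So
$$\|P[\chi](\psi)\|\le\|u\|\le\|Q\|+\frac1m+\frac2m\|\psi\|,$$
and we let $m\to\infty$.
\end{proof}

\section{Residual functions with zero boundary values}

For a bounded function $b\in\PSH^-(D)$, let $\fb b$ be its least maximal psh majorant. By \cite{Ce}, it is the q.e. limit of an increasing sequence in $\PSH^-(D)$, each term of which equals $b$ outside a compact subset of $D$. A bounded function belongs to the Cegrell class $\N(D)$ when $\fb b=0$. This class is a convex cone, and it contains every function in $\PSH^-(D)$ that majorizes one of its elements. We define
$$\cR(D)=\{\phi\in\PSH^-(D):\:\max\{g_\phi,-1\}\in\N(D)\}.$$
Equivalently, $\phi\in\cR(D)$ if and only if
\beq\label{sing}\mbox{the only bounded maximal psh function $b$ with $g_\phi\le b\le0$ is $b=0$.}\eeq
Indeed, $\fb\max\{g_\phi,-1\}$ is such a function, and for any such $b$ a small positive multiple of $b$ majorizes $\max\{g_\phi,-1\}$. Condition (\ref{sing}) is modelled on the singular harmonic functions of Parreau \cite{Pa}.

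The domain $D$ is {\it B-regular} \cite{Si} if every continuous function on $\partial D$ extends to a function in $\PSH(D)\cap C(\overline D)$. In that case, for each nonempty compact $E\subset\partial D$ there is $\rho_E\in\PSH(D)\cap C(\overline D)$ that vanishes on $E$ and is negative on $\overline D\setminus E$: add $|z|^2$ to such an extension of $-|z|^2-\dist(z,E)$. We will also need the following fact from the proof of \cite[Thm.~3.6(ii)]{R22}: if $D$ is B-regular and $\phi\in\PSH^-(D)$, then
\beq\label{barrier} g_\phi(z)\to0\quad\mbox{as } z\to p\in\partial D\setminus BL(\phi).\eeq
To see it, take a ball $U$ about $p$ with $\phi$ bounded near $D\cap\overline U$. For large $A$, the function equal to $\max\{\phi,A\rho_{\{p\}}\}$ in $D\cap U$ and to $\phi$ elsewhere is psh, nonpositive and $\preceq\phi$.

\begin{proposition}\label{propR}
The class $\cR(D)$ is a convex cone, and if $\phi\in\cR(D)$ and $\phi\preceq\psi\in\PSH^-(D)$, then $\psi\in\cR(D)$. In particular, it is closed under rooftop envelopes. A function $\phi\in\PSH^-(D)$ belongs to $\cR(D)$ in each of the following cases:
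\begin{enumerate}
\item[(i)] $\phi\in\N(D)$, or $g_\phi=0$;
\item[(ii)] $n=1$;
\item[(iii)] $D$ is B-regular and $BL(\phi)$ is b-pluripolar;
\item[(iv)] $D$ is B-regular and $\phi$ extends to a psh function in a neighbourhood of $\overline D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Homogeneity and monotonicity are clear from (\ref{sing}). For sums, use
$$\max\{g_{\phi+\psi},-1\}\ge\max\{g_\phi,-1\}+\max\{g_\psi,-1\},$$
and for rooftops, $P(\phi,\psi)\ge\phi+\psi$. Case (i) is immediate. In the other cases, let $b$ be maximal with $\max\{g_\phi,-1\}\le b\le0$. We must show that $b=0$.

In case (ii), $b$ is harmonic, so $\phi^C-b$ is a nonpositive subharmonic function $\preceq\phi$. Hence $g_\phi-b\le g_\phi$, and $b=0$.

In case (iii), let $\Psi\in\PSH^-(D)$ tend to $-\infty$ at $BL(\phi)$. By (\ref{barrier}), we have $\epsilon\Psi-\epsilon\le b$ near $\partial D$, and thus in $D$, for every $\epsilon>0$. So $b=0$. (This is the usual argument for b-pluripolar exceptional sets, cf. \cite{Ni}.)

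In case (iv), take smooth psh functions $\phi_j$ decreasing to $\phi$ near $\overline D$, and $\beta_j\in\PSH(D)\cap C(\overline D)$ equal to $-\phi_j$ on $\partial D$. Then $\phi+\beta_j\le\phi_j+\beta_j\le0$, so $\phi+\beta_j\le g_\phi\le b$. Let $h_j$ be given by Lemma~\ref{cap} for $X=\overline D$. Where $\phi_j-\phi\le\epsilon$ we have $b\ge\phi_j+\beta_j-\epsilon$, and a.e. on the rest of $D$ we have $b\ge-1=h_j$. Since $\phi_j+\beta_j$ vanishes on $\partial D$, we get $b\ge h_j-2\epsilon$ near $\partial D$, and by maximality in $D$. Now let $j\to\infty$ and $\epsilon\to0$.
\end{proof}

In case (iv) the sets $L(\phi)$ and $BL(\phi)$ may be all of $D$ and $\partial D$.

\section{Asymptotic rooftops and idempotency}

\begin{theorem}\label{main}
If $\phi\in\cR(D)$, then for every $\psi\in\PSH^-(D)$,
$$P[\phi](\psi)=P\left(\psi,g_{P(\phi,\psi)}\right).$$
\end{theorem}

\begin{proof}
Put $\chi=P(\phi,\psi)$ and $v=P(\psi,g_\chi)$. For a psh function $u\le\psi$, the relations $u\preceq\phi$ and $u\preceq\chi$ are equivalent. So for all $\phi,\psi\in\PSH^-(D)$ we have
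\beq\label{easy}P[\phi](\psi)=P[\chi](\psi)\le v\le g_\chi\eeq
(cf. \cite[Prop.~7.6]{R22}). By Lemma~\ref{aver}, it remains to prove
\beq\label{trunc}P[\chi](\max\{\psi,-N\})\ge v\quad\mbox{for every } N>0.\eeq

\medskip
{\sl Step 1. Given $T,\delta>0$, there are $M>0$ and $w\in\PSH^-(D)$ with $\|w\|\le3\delta$ such that}
\beq\label{step1}v+w\le\chi^M\quad\mbox{a.e. on }\{\phi\ge-T\}.\eeq

The function $\psi+\phi^M$ is nonpositive and does not exceed $\min\{\phi,\psi\}+M$. Hence
\beq\label{low}\chi^M\ge\psi+\phi^M\ge v+\phi^M.\eeq
As $M\to\infty$, the functions $\fb\max\{\phi^M,-T\}$ increase q.e. to a bounded psh majorant of $g_\phi$. It is maximal, because the Monge-Amp\`ere operator is continuous along increasing sequences \cite{BT}, and so it is zero by (\ref{sing}). We can therefore find $M_0$, a compact set $X\subset D$, and $w_1\in\PSH^-(D)$ such that
$$\|w_1\|\le\delta,\qquad w_1=\max\{\phi^{M_0},-T\}\quad\mbox{in } D\setminus X.$$
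Apply Lemma~\ref{cap} on $X$ to $\chi^M\nearrow g_\chi$. We get $M\ge M_0$ and $h\in\PSH^-(D)$ such that $T\|h\|\le\delta$ and $h=-1$ a.e. on $X\cap\{\chi^M<g_\chi-\delta\}$. Set
$$w=w_1+Th-\delta.$$

On $\{\phi\ge-T\}$ we have $\phi^M\ge\phi^{M_0}\ge-T$. At the points of this set outside $X$, (\ref{low}) gives $\chi^M\ge v+w_1$. At almost every one of its points in $X$, either $\chi^M\ge g_\chi-\delta\ge v-\delta$, or $h=-1$ and (\ref{low}) gives $\chi^M\ge v+Th$. This proves (\ref{step1}).

\medskip
{\sl Step 2.} Fix $N$ and $\epsilon>0$, and use Step~1 with $T=2N/\epsilon$. Put
$$b=\chi^M-N,\qquad a=\max\{v+w+\epsilon\phi,\,b\}.$$
By (\ref{step1}), $a=b$ a.e. on $\{-T\le\phi\le-T/2\}$. Lemma~\ref{glue} gives a psh function $u$ equal a.e. to $a$ on $\{\phi>-T\}$ and to $b$ elsewhere.

We have $u\le a\le\max\{\psi,-N\}$. By (\ref{step1}) again, $u\le\chi^M\le\chi+M$ in $D$. Therefore,
$$P[\chi](\max\{\psi,-N\})\ge u\ge v+w+\epsilon\phi\quad\mbox{a.e. on }\{\phi>-2N/\epsilon\}.$$
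Letting first $\delta\to0$ and then $\epsilon\to0$, we obtain (\ref{trunc}) a.e. in $B$, as required.
\end{proof}

\begin{corollary}\label{corRE}
The rooftop equality (\ref{RE}) holds if $\phi\in\cR(D)$ and either $\phi\preceq\psi$ or $g_\psi=0$.
\end{corollary}

\begin{proof}
In the first case $P(\phi,\psi)$ lies between $\phi-C$ and $\phi$. In the second, $g_\phi=g_\phi+g_\psi\le g_{P(\phi,\psi)}\le g_\phi$. In both, $g_{P(\phi,\psi)}=g_\phi$.
\end{proof}

We can now extend \cite[Thm.~3.6]{R22}.

\begin{theorem}\label{thidem}
Let $\phi\in\PSH^-(D)$.
\begin{enumerate}
\item[(i)] If $\phi\in\cR(D)$, then $g_{g_\phi}=g_\phi$.
\item[(ii)] If $\phi\in\cR(D)$ and $D$ is B-regular, then $g_\phi$ tends to $0$ at every point of $\partial D\setminus BL(g_\phi)$.
\item[(iii)] If $D'\Subset D$ is B-regular and $g'$ denotes the residual function in $D'$, then $g'_{g'_\phi}=g'_{g_\phi}=g'_\phi$, with no condition on $\phi$.
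\end{enumerate}
\end{theorem}

\begin{proof}
Since $P[\phi](-C)=g_\phi-C$, Corollary~\ref{corRE} with $\psi=-C$ reads $g_\phi=P(g_\phi+C,0)$. Letting $C\to\infty$ gives (i). Then (ii) is (\ref{barrier}) applied to $g_\phi$. For (iii), note that $\phi\in\cR(D')$ by Proposition~\ref{propR}(iv), and $\phi\le g_\phi\le g'_\phi$ in $D'$. So $g'_\phi\le g'_{g_\phi}\le g'_{g'_\phi}=g'_\phi$.
\end{proof}

\section{Non-idempotent residual functions}

If $g_\phi$ is bounded and nonzero, then $g_{g_\phi}=0\ne g_\phi$. We obtain such functions as sums of bounded terms that are concentrated on disjoint sets. The boundedness of the terms keeps $g_\phi$ bounded, while each term alone keeps one of the envelopes $\phi^C$ away from zero. The mechanism is easiest to see in the ball.

\begin{example}\label{exph}{\rm
Let $f_k=c_kz_1^{k+1}z_2^k$, $k\ge1$, be normalized by $\max_{\overline{\B^2}}|f_k|=1$. The maximum is attained only on the torus
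$$T_k=\left\{|z_1|^2=\frac{k+1}{2k+1},\ |z_2|^2=\frac{k}{2k+1}\right\}.$$
These tori have pairwise disjoint neighbourhoods $U_k$, which we take within distance $1/k$ of $T_k$. Let
$$p_k(\zeta)=\Ree\frac{1+r_k\zeta}{1-r_k\zeta},\qquad r_k=\frac k{k+1},\qquad \lambda_k=1-p_k(f_k^{m_k}),$$
with $m_k$ so large that $|\lambda_k|\le2^{-k}$ on $\overline{\B^2}\setminus U_k$. Each $\lambda_k$ is bounded, pluriharmonic and $\le1$. So the functions $H_j=\sum_{k\ge j}\lambda_k-3$ are negative and pluriharmonic in $\B^2$. Put $H=H_1$. Since $H_j-H$ is bounded and $H_j\to-3$, we have $g_H\ge-3$.

On the other hand, $H\le-p_k(f_k^{m_k})$ for every $k$. The mean of $H^C$ over the bidisk $\{|z_1|,|z_2|<1/2\}$ does not exceed its mean over $sT_k$ for $s<1$ close to $1$. Letting $s\to1$, we see that it is at most
$$\frac1{2\pi}\int_0^{2\pi}\min\{C-p_k(e^{i\theta}),0\}\,d\theta,$$
which tends to $-1$ as $k\to\infty$. So the mean of $g_H$ over the bidisk is at most $-1$, and $g_H$ is not idempotent.

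As $H$ is maximal and belongs to the Cegrell class $\E(\B^2)$, this answers both \cite[\S9.I]{R22} and the second question of \cite[\S9.II]{R22} in the negative.}
\end{example}

In the rest of this section $D$ is B-regular. Write $u^*(p)=\limsup_{z\to p}u(z)$ for $p\in\partial D$. For a compact set $E\subset\partial D$ define
$$\gamma(E)=\inf\{\|u\|:\: u\in\PSH^-(D),\ u^*\le-1\mbox{ on }E\}.$$
If $\gamma(E)=0$, then $E$ is b-pluripolar: sum admissible functions $u_j$ with $\|u_j\|\le2^{-j}$.

The first lemma provides a substitute for the tori $T_k$. It is the only place where we need $n\ge2$.

\begin{lemma}\label{split}
Let $n\ge2$, let $K\subset\partial D$ be compact with $\gamma(K)>c>0$, and let $W\subset\Cn$ be an open neighbourhood of $K$. Then there are disjoint compact sets $K'\subset K$ and $E\subset W\cap\partial D$ with $\gamma(K')>c$ and $\gamma(E)>c$.
\end{lemma}

\begin{proof}
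Choose $\beta\in\PSH(D)\cap C(\overline D)$ whose boundary values lie in $[0,1]$, equal $1$ on $K$, and vanish outside a compact set $S\subset W\cap\partial D$. For $\delta>0$ and $a\in\R$, put
$$\Gamma_{\delta,a}=\{z\in\Cn:\:\Ree z_1\in a+\delta\Z\ \mbox{ or }\ \Imm z_1\in a+\delta\Z\}.$$
We claim that there is $\delta>0$ such that $\gamma(S\cap\Gamma_{\delta,a})>c$ for all $a$.

Otherwise there are sets $\Gamma_j=\Gamma_{\delta_j,a_j}$ with $\delta_j\to0$, and functions $u_j\in\PSH^-(D)$ with $\|u_j\|\le c+1/j$ and $u_j^*\le-1$ on $S\cap\Gamma_j$. Then $(u_j+\beta)^*\le0$ on $\partial D\cap\Gamma_j$. As $\Gamma_j$ is a union of complex hyperplanes of positive dimension, the maximum principle gives $u_j\le-\beta$ on $D\cap\Gamma_j$.

For large $j$, each point of a given compact subset of $D$ lies in a closed square of side $\delta_j$ that is parallel to the $z_1$-plane, is contained in $D$, and has its boundary in $\Gamma_j$. The maximum principle on these squares and the continuity of $\beta$ give $u_j\le-\beta+o(1)$ locally uniformly. A subsequence of $u_j$ thus converges to a function $u\in\PSH^-(D)$ with $\|u\|\le c$ and $u\le-\beta$. This contradicts $\gamma(K)>c$ and proves the claim.

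Now fix this $\delta$ and an integer $N$ with $(1-2/N)\gamma(K)>c$. For $i=1,\ldots,N$, let $V_i$ be the open $\delta/(2N)$-neighbourhood of $\Gamma_{\delta,i\delta/N}$. No point lies in more than two of the sets $V_i$. So if $u_i^*\le-1$ on $K\setminus V_i$ for each $i$, then $(\sum_i u_i)^*\le-(N-2)$ on $K$. Hence
$$\sum_{i=1}^N\gamma(K\setminus V_i)\ge(N-2)\,\gamma(K),$$
and $\gamma(K\setminus V_i)>c$ for some $i$. Take $K'=K\setminus V_i$ and $E=S\cap\Gamma_{\delta,i\delta/N}$.
\end{proof}

The second lemma provides a substitute for the functions $\lambda_k$. It uses the following approximation theorem \cite[Thm.~4.2.13]{Ho}: in a pseudoconvex domain, every psh function is an $L^1_{loc}$ limit of functions $m^{-1}\log|F|$, with $m$ a positive integer and $F$ holomorphic.

\begin{lemma}\label{block}
Let $E\subset\partial D$ be compact with $\gamma(E)>c>0$, and let $U\subset\Cn$ be an open neighbourhood of $E$ disjoint from $B$. For any $\epsilon\in(0,1)$ and $C>0$ there is $\lambda\in\PSH(D)\cap C(\overline D)$ such that
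$$\lambda\le2\ \mbox{ on }\overline D,\qquad|\lambda|\le\epsilon\ \mbox{ on }\overline D\setminus U,\qquad\|P(\lambda+C,0)\|>c.$$
\end{lemma}

\begin{proof}
Let $b=1+A\rho_E$, with $A$ so large that $b<0$ on $\overline D\setminus U$. We may choose $A$ so that $D\cap\{b=0\}$ has measure zero. Put $b^+=\max\{b,0\}$.

Take holomorphic functions $F_i$ with $m_i^{-1}\log|F_i|\to b$ in $L^1_{loc}(D)$ and a.e. Passing to powers of $F_i$, we may assume $m_i\to\infty$. Set
$$\ell_i=m_i^{-1}\log|1+F_i|.$$
By Hartogs' lemma, $\ell_i\le b^++o(1)$ locally uniformly in $D$, and $\ell_i\to0$ locally uniformly in $D\cap\{b<0\}$. At almost every point of $\{b>0\}$ we have $|F_i|\to\infty$. So $\ell_i\to b^+$ a.e. in $D$.

Next we truncate $\ell_i$ and modify it near the boundary. With $\rho=\rho_{\partial D}$ and $i\ge2$, let
$$q_i=b^++\frac\epsilon2+i^2\rho,\qquad D_i=\left\{\rho<-\frac2i\right\},\qquad X_i=\left\{\rho\le-\frac\epsilon{4i^2}\right\}\supset D_i.$$
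Then $q_i\le-i$ in $D_i$, while $q_i\ge b^++\epsilon/4$ on $\partial X_i$ and outside $X_i$. After passing to a subsequence of $(\ell_i)$ and renumbering it, we have $\ell_i<b^++\epsilon/4$ on $X_i$ and $|\ell_i|<\epsilon/4$ on $X_i\setminus U$. Define
$$\lambda_i=\max\{\ell_i,-i,q_i\}\ \mbox{ on }X_i,\qquad\lambda_i=q_i\ \mbox{ on }\overline D\setminus X_i.$$
Since $\lambda_i=q_i$ near $\partial X_i$, it belongs to $\PSH(D)\cap C(\overline D)$. It has the first two required properties, and $\lambda_i=\max\{\ell_i,-i\}$ in $D_i$.

Suppose that $u_i=P(\lambda_i+C,0)$ satisfies $\|u_i\|\le c$ for all $i$. Along a subsequence, $u_i\to u\in\PSH^-(D)$ in $L^1_{loc}$ and a.e., and $\|u\|\le c$. Fix $t\in(0,1)$ and $R>0$. On the open set $G_i=D_i\cap\{\ell_i>-i\}$ the function $\ell_i$ is pluriharmonic, and
\beq\label{tl}u_i-t\ell_i\le\min\{-t\ell_i,\ (1-t)\ell_i+C\}\le C.\eeq
Let $v_i=\max\{u_i-t\ell_i,-R\}$ in $G_i$ and $v_i=-R$ in $D_i\setminus G_i$. If $(1-t)(i-1)>R+C$, then (\ref{tl}) shows that $v_i=-R$ wherever $\ell_i<1-i$, so $v_i$ is psh in $D_i$.

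The functions $v_i$ are uniformly bounded and converge a.e. to $\max\{u-tb^+,-R\}$, so this function has $dd^c\ge0$. Letting $R\to\infty$ and $t\to1$, we find that $u-b^+$ coincides a.e. with a psh function $v$. Now $v\le-b^+\le0$, so $v^*\le-1$ on $E$. Also $\|v\|=\|u\|\le c$, because $b^+=0$ on $B$. This contradicts $\gamma(E)>c$, so some $\lambda_i$ has all three properties.
\end{proof}

\begin{theorem}\label{counter}
Let $D\subset\Cn$, $n\ge2$, be B-regular, and let $K\subset\partial D$ be a compact set that is not b-pluripolar. Then there is $\phi\in\PSH^-(D)$, continuous on $\overline D\setminus K$, such that $g_\phi\ge-3$ and $g_\phi\not\equiv0$.
\end{theorem}

\begin{proof}
Fix $0<c<\gamma(K)$ and put $K_0=K$. Suppose we have open sets $U_1,\ldots,U_{k-1}$ and a compact set $K_{k-1}\subset K$, disjoint from their closures, with $\gamma(K_{k-1})>c$. Choose an open neighbourhood $W_k$ of $K_{k-1}$ that lies within distance $1/k$ of $K$ and does not meet $B,U_1,\ldots,U_{k-1}$. Lemma~\ref{split} gives disjoint compact sets $K_k\subset K_{k-1}$ and $E_k\subset W_k\cap\partial D$, both with $\gamma>c$. Let $U_k\subset W_k$ be an open neighbourhood of $E_k$ whose closure does not meet $K_k$. This defines pairwise disjoint sets $U_k$ for all $k$.

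Let $\lambda_k$ be given by Lemma~\ref{block} for $E_k$, $U_k$, $\epsilon=2^{-k}$ and $C=k$. Put
$$\phi_j=\sum_{k\ge j}\lambda_k-3,\qquad\phi=\phi_1.$$
The series converge uniformly on compact subsets of $\overline D\setminus K$. Since the $U_k$ are disjoint, the sum of any subfamily of the $\lambda_k$ is at most $3$. Hence $\phi_j\le0$ for all $j$, and $\phi\le\lambda_k$ for all $k$.

Each difference $\phi_j-\phi$ is bounded, so $g_\phi\ge\phi_j$, and letting $j\to\infty$ gives $g_\phi\ge-3$. On the other hand, $\|\phi^k\|\ge\|P(\lambda_k+k,0)\|>c$ for all $k$, so $\|g_\phi\|\ge c$.
\end{proof}

Together with Section~4, this gives the exact boundary condition.

\begin{theorem}\label{sharp}
Let $D\subset\Cn$, $n\ge2$, be B-regular and let $K\subset\partial D$ be compact. Then $K$ is b-pluripolar if and only if any one of the following holds for all $\phi\in\PSH^-(D)$ with $BL(\phi)\subset K$:
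\begin{enumerate}
\item[(i)] $g_{g_\phi}=g_\phi$;
\item[(ii)] $g_\phi$ tends to $0$ at every point of $\partial D\setminus BL(g_\phi)$;
\item[(iii)] $P[\phi](\psi)=P(\psi,g_{P(\phi,\psi)})$ for all $\psi\in\PSH^-(D)$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $K$ is b-pluripolar, apply Proposition~\ref{propR}(iii) and Theorems~\ref{main} and~\ref{thidem}. If it is not, take $\phi$ from Theorem~\ref{counter}. Then $g_{g_\phi}=0\ne g_\phi$, so (i) fails. The function $g_\phi$ is bounded, maximal and nonzero, so it cannot tend to $0$ at every boundary point, and (ii) fails. Finally, (iii) for constant $\psi$ implies (i), as in the proof of Theorem~\ref{thidem}.
\end{proof}

\section{Geodesics}

Let $\A=\{\zeta\in\C:\:1<|\zeta|<e\}$ and $u_0,u_1\in\PSH^-(D)$. Consider the functions $U\in\PSH^-(D\times\A)$ such that $\limsup U(z,\zeta)\le u_j(z)$ as $\log|\zeta|\to j$, for $j=0,1$ and all $z\in D$. Their upper envelope, evaluated at $\zeta=e^t$, is the {\it geodesic} $u_t$, $0<t<1$. We say that $u_0$ and $u_1$ are {\it connected} if $u_t\to u_j$ in $L^1_{loc}(D)$ as $t\to j$, $j=0,1$; the convergence then holds in capacity as well. By \cite[Thm.~8.1]{R22}, which adapts \cite{Da}, this is the case if and only if
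\beq\label{darvas}P[u_1](u_0)=u_0\quad\mbox{and}\quad P[u_0](u_1)=u_1.\eeq
In particular, every $\phi\in\PSH^-(D)$ is connected with $g_\phi$ \cite[Cor.~8.2]{R22}.

\begin{theorem}\label{conn}
Functions $u_0,u_1\in\cR(D)$ are connected if and only if
$$g_{u_0}=g_{u_1}=g_{P(u_0,u_1)}.$$
If $u_0\preceq u_1$, this is equivalent to $g_{u_0}=g_{u_1}$.
\end{theorem}

\begin{proof}
Let $\chi=P(u_0,u_1)\in\cR(D)$. By Theorem~\ref{main}, (\ref{darvas}) means that $u_j\le g_\chi$ for $j=0,1$. These inequalities follow from $g_{u_j}=g_\chi$. Conversely, by Theorem~\ref{thidem}(i) they imply $g_{u_j}\le g_{g_\chi}=g_\chi\le g_{u_j}$. If $u_0\preceq u_1$, then $g_\chi=g_{u_0}$.
\end{proof}

\begin{remark}{\rm
The boundary condition is again sharp. If $K$ is not b-pluripolar, the function $\phi$ of Theorem~\ref{counter} is connected with $g_\phi$, although their residual functions differ. Furthermore, $g_\phi$ is connected with $0$ and $\phi$ is not. So in every B-regular domain of dimension $n\ge2$, the implication $\Rightarrow$ in (\ref{GC}) is false and connectivity is not transitive.}
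\end{remark}

Finally we show that the opposite implication in (\ref{GC}) fails inside $\cR(\Bn)$. Let
$$\Omega(z)=\frac{|z|^2-1}{|1-z_1|^2}$$
be the pluricomplex Poisson kernel of $\Bn$ with pole at $e_1=(1,0,\ldots,0)$. The identity $g_{\phi_a}=\Omega$ below is due to Do and Nguyen for $a=0$ \cite[Cor.~1.3]{DN}. Pluriharmonic minorants of $\Omega$ like those in our proof are used in \cite[Lemma~3.2]{Ng}.

\begin{theorem}\label{ball}
Let $n\ge2$ and
$$\phi_a(z)=\Ree\frac{z_1^2+az_2^2-1}{(1-z_1)^2},\qquad a\in\C,\ |a|\le1.$$
These functions are negative and pluriharmonic in $\Bn$, with $BL(\phi_a)=\{e_1\}$, and
\beq\label{gab}g_{\phi_a}=\Omega,\qquad g_{P(\phi_a,\phi_b)}\le\left(1+\frac{|a-b|}\pi\right)\Omega.\eeq
If $a\ne b$, then $P[\phi_a](\phi_b)\ne P(\phi_b,g_{\phi_a})$, and $\phi_a$ is not connected with $\phi_b$, although both are connected with $\Omega$.
\end{theorem}

\begin{proof}
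The Cayley transform $w=(1+z_1)/(1-z_1)$, $\xi=(z_2,\ldots,z_n)/(1-z_1)$ maps $\Bn$ onto the domain $\{x>|\xi|^2\}$, where $x=\Ree w$. In these coordinates,
$$\Omega=|\xi|^2-x,\qquad\phi_a=\Ree(a\xi_1^2)-x\le\Omega.$$

For $\eta\in\C^{n-1}$, the function
$$u_\eta=\Omega-|\xi-\eta|^2+\Ree\left(a(\xi_1-\eta_1)^2\right)$$
is pluriharmonic and satisfies $u_\eta\le\Omega$, with equality when $\xi=\eta$. The difference $u_\eta-\phi_a$ is a real affine function of $\xi$, so for each $\epsilon>0$ it is at most $\epsilon|\xi|^2+C_\epsilon\le\epsilon x+C_\epsilon$. Thus $u_\eta-\epsilon x\preceq\phi_a$. Letting $\epsilon\to0$ and varying $\eta$, we get $g_{\phi_a}\ge\Omega$.

Now let $a,b$ be arbitrary, $u=P(P(\phi_a,\phi_b)+C,0)$ with $C>0$, and $0<\tau<1+|a-b|/\pi$. The function $u\ge\phi_a+\phi_b$ is finite and does not depend on $\Imm w$, so it is convex in $x$. Kiselman's minimum principle \cite{Ki} states that if a psh function on a pseudoconvex domain of this tube form is independent of $\Imm w$, then its infimum over $x$ is psh or identically $-\infty$. We apply it to
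$$v(\xi)=\inf_{x>|\xi|^2}\left(u(x,\xi)+\tau x\right),\qquad\xi\in\C^{n-1}.$$
Letting $x\to|\xi|^2$ gives
$$v(\xi)\le(\tau-1)|\xi|^2+\frac12\Ree\left((a+b)\xi_1^2\right)-\frac12\left|\Ree\left((a-b)\xi_1^2\right)\right|+C.$$
The mean of the right hand side over a circle of radius $r$ in the variable $\xi_1$, with any fixed center, is $(\tau-1-|a-b|/\pi)r^2+O(r)$. This tends to $-\infty$ as $r\to\infty$, so $v\equiv-\infty$.

For each $\xi$, the convex function $u(x,\xi)+\tau x$ of $x$ is therefore unbounded below as $x\to\infty$, and hence nonincreasing. Since $u\le0$, it is at most $\tau|\xi|^2$; that is, $u\le\tau\Omega$. This proves the inequality in (\ref{gab}), and its case $a=b$ completes the proof of $g_{\phi_a}=\Omega$.

On $\{\xi=0\}$ we have $\phi_b=\Omega<0$. If $a\ne b$, then (\ref{easy}) and (\ref{gab}) give $P[\phi_a](\phi_b)<\phi_b$ there, whereas $P(\phi_b,g_{\phi_a})=\phi_b$. The assertions on connectivity follow from (\ref{darvas}) and the sentence after it.
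\end{proof}

\begin{remark}{\rm
1. Since $g_{P(\phi_a,\phi_b)}\ne\Omega=P(g_{\phi_a},g_{\phi_b})$ for $a\ne b$, Theorem~\ref{ball} answers \cite[\S9.III]{R22} in the negative, as well as the first question of \cite[\S9.IV]{R22}. The functions $\phi_a$ are maximal and belong to $\E(\Bn)$. So the assumption on the boundary values in the rooftop equality of \cite{ACLR} cannot be removed.

2. One boundary pole is the fewest possible. If $BL(\phi)=\emptyset$, then gluing $\phi$ with a multiple of $|z|^2-1$ near the sphere gives a function in $\N(\Bn)$ that differs from $\phi$ by a bounded amount, and (\ref{RE}) holds by \cite{ACLR}.}
\end{remark}

\section{Open questions}

I. {\sl Interior singularities.} By Theorem~\ref{main}, the rooftop equality for $\phi\in\cR(D)$ and $\psi\le g_\phi$ is equivalent to the inequality $\psi\le g_{P(\phi,\psi)}$. Our counterexample to it has a pole on the boundary. {\it Can it fail when both $\phi$ and $\psi$ are psh near $\overline D$?} For such functions on a B-regular domain we have proved idempotency, formula (\ref{newRE}) and Theorem~\ref{conn}, but we have not decided whether $g_\phi=g_\psi$ implies $g_{P(\phi,\psi)}=g_\phi$.

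\medskip
II. {\sl Other domains.} Statements (\ref{idem}) and (\ref{RE}), and the implication $\Rightarrow$ in (\ref{GC}), fail in every B-regular domain of dimension $n\ge2$. We have disproved the implication $\Leftarrow$ only in the ball. {\it Does every such domain carry an analog of the family $\phi_a$?}

\end{document}
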